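\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf Gravitational lensing of multi-charged STU black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how each charge of a static STU black hole affects the bending of light, for arbitrary charges, non-extremality and gauge coupling. At fixed non-extremality every charge increases the deflection angle, which proves a conjecture of Saadat. At fixed mass every charge decreases it. We also show that the deflection by any three-charged black hole in five dimensions is exactly an average of the deflections by extremal one-charged solutions. The results extend to a family of multi-charged dilatonic black holes in every dimension $D\geq4$, for which we find necessary and sufficient conditions for the last two properties. \\\\
\noindent {\bf Keywords:} Gravitational lensing; STU black hole; Moment problem.
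\end{abstract}

\section{Introduction}
The bending of light probes a black hole from its weak field down to its photon sphere \cite{Darwin,VE,Bozza}. For the black holes of supergravity it is natural to ask how each charge changes this bending. The basic example is the STU black hole of $D=5$, $\mathcal N=2$ gauged supergravity \cite{BCS}, which has three independent charges and a non-extremality parameter $\mu$.

Its lensing was studied in Ref.~\cite{Saadat} for $\mu=0$ and at most one charge. The deflection angle was found to grow with the charge, and the same was conjectured for three charges and $\mu>0$. Ref.~\cite{Naji} treated that case numerically and reported the opposite behaviour. Ref.~\cite{CGP} showed that the photon sphere is unique and that the light paths do not depend on the gauge coupling. Recently the geodesics were integrated in Weierstrass functions, even with rotation \cite{Sarioglu}, but such formulas do not by themselves give the sign of the effect.

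More is known for simpler black holes. All-order series for the Schwarzschild angle are given in Refs.~\cite{SS,PO,Moment}. For the four-dimensional Reissner--Nordstr\"om black hole, Ref.~\cite{Sasaki1} proved that the angle decreases with the charge at fixed mass, and that the weak-field series converges up to the critical impact parameter. All-order series for one charge and four special dilaton couplings were obtained in Ref.~\cite{Sasaki2}. Bounds on the shadow in terms of the mass are given in Refs.~\cite{LL,YL}.

Here we treat independent charges, every dimension $D\geq4$ and every scattered ray. We first prove the conjecture of Ref.~\cite{Saadat} (Result 1). We then fix the mass, and show that the sign of one explicit number decides whether a charge weakens the bending of all rays (Result 2). Finally we find exactly when the lens is an average of extremal one-charged lenses (Result 3). This always happens for the five-dimensional STU black hole, where it gives still stronger statements (Result 4).

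\section{Gravitational lensing}
In the metric
\begin{equation}
ds^2=-A(r)dt^2+B(r)dr^2+C(r)d\Omega^2,
\end{equation}
a ray whose ratio of angular momentum to energy is $b$ obeys \cite{Bozza}
\begin{equation}\label{X}
\left|\frac{d\phi}{dr}\right|=X=\frac{\sqrt{AB}}{C\sqrt{b^{-2}-A/C}},\qquad
\frac{dt}{d\phi}=\frac{C}{bA}.
\end{equation}
If it leaves a source at $r_S$, turns at $r_m$ and reaches an observer at $r_O$, it sweeps the angle
\begin{equation}
\Phi=\int_{r_m}^{r_S}X\,dr+\int_{r_m}^{r_O}X\,dr .
\end{equation}
For $r_S=r_O=\infty$ the deflection angle is $\alpha=\Phi-\pi$.

A static observer sees the ray at an angle $\vartheta$ from the radial direction, where $\sin\vartheta=b\sqrt{A/C}$. When we compare two black holes at finite distances, we label the source and the observer by their values of $A/C$. At given $b$ this fixes the angles of emission and reception, so the comparison does not depend on the radial coordinate.

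\section{STU black hole}
Let $n=D-3\geq1$. We consider the metrics
\begin{gather}
ds^2=-\mathcal H^{-\frac{n}{n+1}}f\,dt^2+\mathcal H^{\frac1{n+1}}\left(\frac{dr^2}{f}+r^2d\Omega^2\right),\nonumber\\
f=1-\frac{\mu}{r^n}+g^2r^2\mathcal H,\qquad
\mathcal H=\prod_i\left(1+\frac{q_i}{r^n}\right)^{2p_i/n},\qquad \sum_ip_i=n+1 .\label{metric}
\end{gather}
Here $d\Omega^2$ is the unit sphere, $g\geq0$ is the inverse AdS radius, and $\mu,q_i\geq0$ do not all vanish. The positive weights $p_i$ are fixed by the theory. Any weight that carries no charge is written as a factor with $q_i=0$. The family contains:
\begin{itemize}
\item the $D=5$ STU black hole \cite{BCS}, with three weights $p_i=1$;
\item the $D=4$ STU black hole \cite{DL}, with four weights $p_i=1/2$;
\item the $D=7$ gauged supergravity black hole \cite{Ten}, with two charges of weight $2$;
\item the two-charge dilatonic black holes of Ref.~\cite{Lu}, with any $p_1+p_2=n+1$ (there $N_i=2p_i/n$).
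\end{itemize}
The last class includes the $D=6$ gauged supergravity black hole ($p_1=3$, $q_2=0$) and the Gibbons--Maeda black holes \cite{GM} for every coupling. Equal charges give the Reissner--Nordstr\"om(--AdS) metric. We define
\begin{equation}\label{mass}
m=\frac\mu4,\quad M_i=q_i+2m,\quad Q_i=\sqrt{M_i^2-4m^2},\quad M=\sum_ip_iM_i .
\end{equation}
The physical charges are constant multiples of the $Q_i$, and the physical mass is $\Omega_{D-2}M/(8\pi G_N)$ \cite{CGP,Lu}.

As noted in Ref.~\cite{CGP}, the gauge coupling only shifts $A/C$ by a constant:
\begin{equation}
\frac AC=g^2+\frac1{\mathcal R^2},\qquad \mathcal R^2=\frac{r^2\mathcal H}{1-\mu/r^n}.
\end{equation}
For a ray that can reach infinity we put $\beta^{-2}=b^{-2}-g^2>0$. Its turning point is at $\mathcal R=\beta$, and so lies in $r^n>\mu$. There we use the coordinate $\rho=e^\zeta>m$ defined by
\begin{equation}
r^n=w+2m,\qquad w=\rho+\frac{m^2}{\rho},\qquad \Delta=\rho-\frac{m^2}{\rho}=\sqrt{w^2-4m^2}.
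\end{equation}
Since $AB/C^2=1/(r^4\mathcal H)$, Eq.~\eqref{X} becomes
\begin{equation}\label{orbit}
X\,dr=\frac{d\zeta}{n\sqrt{\mathcal R^2/\beta^2-1}},\qquad
u\equiv\mathcal R^n=\frac{\prod_i(w+M_i)^{p_i}}{\Delta^n}.
\end{equation}
Write $v=\ln u$, $h_i=1/(w+M_i)$ and $\eta=\Delta/\rho=1-m^2/\rho^2$, and let a prime denote $d/d\zeta$. Then
\begin{equation}\label{Y}
v'=\eta Y,\qquad Y=\sum_ip_i\rho h_i-\frac{n\rho w}{\Delta^2}.
\end{equation}
The quantity $\rho h_i=(1+M_i/\rho+m^2/\rho^2)^{-1}$ increases with $\rho$, while $\rho w/\Delta^2=(1+m^2/\rho^2)/\eta^2$ does not. Hence $Y'>0$, and $Y\to1$ at infinity. For $\mu>0$ we have $Y\to-\infty$ as $\rho\to m$, so $Y$ has exactly one zero $\rho_c$, the photon sphere. For any $\mu\geq0$ we set
\begin{equation}
u_c=\beta_c^n=\inf_{\rho>m}u .
\end{equation}
The scattered rays are those with $\beta>\beta_c$, and $(\beta_c^{-2}+g^2)^{-1/2}$ is the shadow radius.

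On the outer region $Y>0$ we define
\begin{equation}
K(u)=\frac{d\zeta}{dv}=\frac1{\eta Y},\qquad u>u_c .
\end{equation}
The substitution $\mathcal R=\beta/\sin\xi$ puts the swept angle in the classical Abel form
\begin{equation}\label{Abel}
\Phi=\sum_{a=S,O}\ \int_{\arcsin(\beta/\mathcal R_a)}^{\pi/2}K\!\left(\frac{\beta^n}{\sin^n\xi}\right)d\xi .
\end{equation}
The travel time is the same integral with the extra factor $1/[b(g^2+\beta^{-2}\sin^2\xi)]$. In both cases the parameters $\mu,q_i$ enter only through $K$.

By Eq.~\eqref{Y}, $K$ is positive and decreasing. Therefore $\Phi$ strictly decreases with $\beta$, and each value of $\Phi$ belongs to at most one ray with a turning point. If a change of parameters increases $K$ everywhere, then $\Phi$ and the travel time (when finite) increase at fixed $b$, and each image formed by such a ray moves to larger $b$.

\section{One-charged black hole}
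Take $\mu=0$ and a single charge $q=s$ of weight $1$. In five dimensions this is the extremal solution of Ref.~\cite{Saadat}, which is singular at $r=0$. Then $u=\rho+s$, and
\begin{equation}\label{block}
K_s(u)=\frac1{1-s/u},\qquad
\alpha_s=2\int_0^{\pi/2}\frac{d\xi}{1-s\beta^{-n}\sin^n\xi}-\pi .
\end{equation}
We write $\Phi_s$ for the corresponding swept angle. For $D=5$ we obtain
\begin{equation}\label{block5}
\alpha_s=\frac{\pi}{\sqrt{1-s/\beta^2}}-\pi=\pi\sqrt{1+\frac{s}{r_m^2}}-\pi .
\end{equation}
This grows with the charge, as claimed in Ref.~\cite{Saadat}. It differs from Eqs.~(15) and (18) of that paper, which do not vanish in empty AdS space.

\section{Multi-charged black hole at fixed non-extremality}
Let $\delta$ denote the derivative along a path in parameter space, taken at fixed $\rho$, and write $\delta v=\eta G$. At fixed $v$ the coordinate $\zeta$ changes by $-\delta v/v'=-G/Y$. Differentiating with respect to $v$ gives the change of $K$ at fixed $u$. For $\mu>0$ the change of $u_c$ follows from $v'(\rho_c)=0$. Thus
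\begin{equation}\label{lemma}
\delta K\big|_u=-K\left(\frac GY\right)',\qquad \delta\ln u_c=\eta G\big|_{\rho_c}.
\end{equation}
Since $Y$ is positive and increasing, we have the following test: \emph{if $G>0$ and $G'<0$, then $K$ strictly increases and $u_c$ does not decrease.} In particular, a ray that is scattered at the end of such a path is scattered along all of it.

From Eq.~\eqref{orbit},
\begin{equation}\label{dv}
\delta v=\sum_jp_jh_j\,\delta M_j+\frac{\delta(m^2)}{\rho}\left(\sum_jp_jh_j+\frac n\Delta\right).
\end{equation}
The functions $h_j$ and $1/\Delta$ are positive and strictly decreasing, $1/\eta$ is positive and non-increasing, and $1/(\rho\eta)=1/\Delta$. So the test applies whenever $\delta M_j\geq0$ and $\delta(m^2)\geq0$, not all zero. This covers an increase of any $q_i$, and also an increase of $\mu$.

One may instead fix the coordinate $r_m$, as in Ref.~\cite{Saadat}. At fixed $\mu$, the charge $q_i$ then enters Eq.~\eqref{orbit} only through the factor $[(r^n+q_i)/(r_m^n+q_i)]^{2p_i/n}$ in $\mathcal R^2/\beta^2$. This factor decreases with $q_i$ for $r>r_m$, so $\alpha$ increases again.

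\medskip\noindent{\bf Result 1.} \emph{For every metric \eqref{metric} and every scattered ray, $\Phi$ strictly increases with each $q_i$ and with $\mu$ at fixed $b$. The angle $\alpha$ also strictly increases with each $q_i$ at fixed $r_m$ and $\mu$.}\medskip

This proves the conjecture of Ref.~\cite{Saadat} and rules out the behaviour reported in Ref.~\cite{Naji}.

\section{Multi-charged black hole at fixed mass}
Raising $q_i$ at fixed $\mu$ also raises the mass. To isolate the effect of the charge, take $\mu>0$ and vary $Q_i$ with $M$ and the other $Q_j$ fixed. By Eq.~\eqref{mass} this path can be parametrized by
\begin{equation}\label{path}
\delta(m^2)=-1,\qquad \delta M_j=-\frac2{M_j}\quad(j\neq i),\qquad p_i\,\delta M_i=\sum_{j\neq i}\frac{2p_j}{M_j},
\end{equation}
and $\delta(Q_i^2)=2M_i\delta M_i+4>0$. Eq.~\eqref{dv} gives $\delta v=-\eta G_i$, where
\begin{equation}\label{G0}
\eta G_i=\sum_jp_j\left[\frac{2(h_j-h_i)}{M_j}+\frac{h_j}{\rho}\right]+\frac{n}{\rho\Delta}.
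\end{equation}
The first term is negative when $M_j>M_i$, so the sign of $G_i$ is not yet clear. Define
\begin{equation}
\lambda_j=1-\frac{M_i}{M_j},\qquad L_i=\sum_jp_j\frac{M_i}{M_j},\qquad \kappa_i=2L_i-1,
\end{equation}
where the sum includes $j=i$. We use the identities
\begin{equation}\label{ids}
h_j=h_i-M_j\lambda_jh_ih_j,\qquad 2\rho+M_j=\Delta+h_j^{-1}.
\end{equation}
They turn the square bracket in Eq.~\eqref{G0} into $[(1-\lambda_j)h_i-\lambda_j\Delta h_ih_j]/\rho$. Hence
\begin{equation}\label{G1}
G_i=\frac{L_ih_i}{\Delta}-h_i\sum_jp_j\lambda_jh_j+\frac n{\Delta^2}.
\end{equation}
At the photon sphere $\sum_jp_jh_j=nw/\Delta^2$. Since $\lambda_j<1$, we get
\begin{equation}
G_i(\rho_c)>\frac{n(1-wh_i)}{\Delta^2}>0 ,
\end{equation}
so the shadow always shrinks.

Now insert the first identity \eqref{ids} once more into Eq.~\eqref{G1}, and use $\sum_jp_j\lambda_j=n+1-L_i$. This gives
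\begin{equation}\label{G2}
G_i=\left(\frac1\Delta-h_i\right)\left[(L_i+n)h_i+\frac n\Delta\right]+h_i^2\sum_jp_jM_j\lambda_j^2h_j+\kappa_ih_i^2 .
\end{equation}
The factor $1/\Delta-h_i$ is positive because $\Delta<w+M_i$. It is decreasing because its $w$-derivative is $h_i^2-w/\Delta^3<0$. Therefore, if $\kappa_i\geq0$, we have $G_i>0$ and $G_i'<0$, and Eq.~\eqref{lemma} with $G=-G_i$ gives $\delta K<0$ everywhere.

If $\kappa_i<0$, we expand at infinity. There $G_i=\kappa_i\rho^{-2}+O(\rho^{-3})$, and so $\delta K=-2\kappa_iu^{-2}+O(u^{-3})$. This is positive for large $u$, and distant rays are bent more.

We can also compare different ways of sharing a given total charge. Let $p_i=p_j=p\geq1/2$ and $Q_i<Q_j$, and take $\delta Q_i=1$, $\delta Q_j=-1$ at fixed mass. Then $M_k\delta M_k=2\delta(m^2)+Q_k\delta Q_k$, and the mass constraint reads
\begin{equation}
2\,\delta(m^2)\sum_k\frac{p_k}{M_k}=p\left(\frac{Q_j}{M_j}-\frac{Q_i}{M_i}\right)>0 .
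\end{equation}
Subtracting $h_j\sum_kp_k\delta M_k=0$ from Eq.~\eqref{dv}, we find
\begin{equation}
G=\delta(m^2)\,G_j+\frac{pQ_i}{M_i}\,\frac{(M_j-M_i)h_ih_j}{\eta}.
\end{equation}
Since $\kappa_j\geq2p-1\geq0$, this is positive and decreasing. So the transfer increases $K$.

\medskip\noindent{\bf Result 2.} \emph{Let $\mu>0$, and fix the mass and all charges except $Q_i$.}
\begin{itemize}
\item[(a)] \emph{The shadow radius strictly decreases with $Q_i$, for all weights.}
\item[(b)] \emph{We have $\partial\Phi/\partial(Q_i^2)<0$ for every scattered ray if and only if}
\begin{equation}\label{criterion}
\sum_jp_j\frac{M_i}{M_j}\geq\frac12 .
\end{equation}
\emph{Otherwise $\alpha$ increases with $Q_i$ at large $\beta$.}
\end{itemize}
\emph{Moreover, for two charges of equal weight $p\geq1/2$, moving them towards each other at fixed sum and fixed mass strictly increases $\Phi$.}\medskip

Condition \eqref{criterion} holds automatically if $p_i\geq1/2$, and hence for all the supergravity black holes listed above. It also holds for the largest charge in any theory, which covers every Gibbons--Maeda black hole. The threshold $1/2$ cannot be lowered. In the theories of Ref.~\cite{Lu} with $p_1<1/2$, the condition fails as soon as $M_2/M_1>2p_2/(1-2p_1)$. The charge $Q_1$ then shrinks the shadow while it strengthens weak lensing. The four-dimensional STU model lies exactly at the threshold.

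For the STU models, the last statement says that $\Phi$ is Schur-concave in the charges. At given $M$ and $\sum_iQ_i$, the equal-charge black hole bends every ray the most, and the one-charged black hole bends it the least.

\section{Superposition of one-charged black holes}
We now ask whether $K$ is an average of the functions $K_s$ of Eq.~\eqref{block}. In this section we merge factors with equal charges, so that $q_1$ is strictly the largest charge and $p_1$ is its total weight.

With $z=1/\rho$, the constant term of $u^k$ at infinity is
\begin{equation}\label{tau}
\tau_k=[z^k]\ \frac{\prod_i(1+M_iz+m^2z^2)^{kp_i}}{(1-m^2z^2)^{nk}},
\end{equation}
where $[z^k]$ extracts a coefficient. In particular $\tau_0=1$ and $\tau_1=M$. Take $\ell$ so large that $u$ is analytic and one-to-one on $|\rho|\geq\ell$, and take a real $u_0>\max_{|\rho|=\ell}|u|$. The usual Lagrange inversion argument gives
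\begin{equation}\label{Lagrange}
\sum_{k\geq0}\frac{\tau_k}{u_0^k}=\frac1{2\pi i}\oint_{|\rho|=\ell}\frac{d\rho}{\rho\,(1-u/u_0)}=K(u_0).
\end{equation}
The last step uses the single pole outside the circle, at $u=u_0$, and the decay of the integrand as $\rho^{-2}$. Thus the question is whether the $\tau_k$ are the moments of a probability measure.

We construct the measure from a complex curve on which $u$ is real. Such curves are a familiar tool in free probability \cite{Biane}. For the extremal Reissner--Nordstr\"om solution the $\tau_k$ are binomial coefficients, whose moment property is known \cite{MP,LP}.

\medskip\noindent\emph{An inequality for angles.} Assume first that $m>0$, $q_1>0$ and $p_1>1$. Let $\zeta=x+i\theta$ with $x>\ln m$ and $0<\theta<\pi$. Then ${\rm Im}\,w>0$. Put
\begin{equation}
\psi_i=\arg(w+M_i),\qquad \psi_\pm=\arg(w\pm2m),
\end{equation}
so that $0<\psi_1\leq\psi_i\leq\psi_+<\psi_-<\pi$. Also put
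\begin{equation}
\chi=\frac{\psi_-+\psi_+}2=\arg\Delta,\qquad d=\frac{\psi_--\psi_+}2,\qquad y_i=\chi-\psi_i .
\end{equation}
Then $0<d\leq y_i\leq y_1$, $d<\pi/2$ and $0<\chi<\pi$. Since $\sum_ip_i=n+1$,
\begin{equation}\label{Imv}
{\rm Im}\,v=\sum_ip_i\psi_i-n\chi=\chi-\sum_ip_iy_i .
\end{equation}
For real $c$ and $\psi=\arg(w+c)$ we have $1/(w+c)=e^{-i\psi}\sin\psi/{\rm Im}\,w$. We apply this to each term of
\begin{equation}
v'=\Delta\left[\sum_i\frac{p_i}{w+M_i}-\frac n2\left(\frac1{w+2m}+\frac1{w-2m}\right)\right]
\end{equation}
and obtain
\begin{equation}\label{Imvp}
\frac{{\rm Im}\,w}{|\Delta|}\,{\rm Im}\,v'=\sum_ip_i\,\omega(y_i)+n\cos\chi\sin^2d,
\end{equation}
where
\begin{equation}
\omega(y)=\sin y\,\sin(\chi-y)=\tfrac12\left[\cos(\chi-2y)-\cos\chi\right].
\end{equation}
Suppose that ${\rm Im}\,v\geq0$. Since $p_1\geq1$, Eq.~\eqref{Imv} gives
\begin{equation}
\chi\geq\sum_ip_iy_i\geq y_1+nd\geq y_1+d .
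\end{equation}
So every $y_i$ lies in $[d,\chi-d]$, and therefore $\omega(y_i)\geq\omega(d)>0$. The right-hand side of Eq.~\eqref{Imvp} is then at least
\begin{equation}
(n+1)\,\omega(d)+n\cos\chi\sin^2d=\omega(d)+n\sin\chi\sin d\cos d>0 .
\end{equation}
We have shown that
\begin{equation}\label{key}
{\rm Im}\,v\geq0\quad\Longrightarrow\quad \partial_x\,{\rm Im}\,v={\rm Im}\,v'>0 .
\end{equation}

\medskip\noindent\emph{The real curve.} At fixed $\theta$, ${\rm Im}\,v$ tends to $-n\pi/2$ as $x\to\ln m$, and to $\theta$ as $x\to\infty$. By Eq.~\eqref{key} it has exactly one zero $x(\theta)$, and this zero is simple. So $x(\theta)$ is smooth, and $u$ takes a positive value $s(\theta)$ at $\zeta=x(\theta)+i\theta$. Along the curve $dv/d\theta=v'\,(dx/d\theta+i)$ is real, which implies
\begin{equation}
\frac{d\ln s}{d\theta}=-\frac{|v'|^2}{{\rm Im}\,v'}<0 .
\end{equation}
For small $\theta$ we have ${\rm Im}\,v=\theta\,v'(x)+O(\theta^3)$, which changes sign at the photon sphere. So the curve starts at $\rho_c$, where $s=u_c$.

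To find the other end, let $\rho=-a$, with $a>m$, be the point where $w=-M_1$. As $\theta\to\pi$, Eq.~\eqref{Imv} gives ${\rm Im}\,v\to\pi$ for $|\rho|>a$. For $|\rho|$ slightly less than $a$ it gives ${\rm Im}\,v\to\pi(1-p_1)<0$. So the curve ends at $-a$, where $s=0$.

Apply Cauchy's theorem to $u^k\,d\zeta$ on the region $\epsilon\leq\theta\leq\pi-\epsilon$, $x(\theta)\leq x\leq\ln\ell$, and take the imaginary part. The two sides of constant $\theta$ contribute $\int{\rm Im}(u^k)\,dx$. These terms vanish as $\epsilon\to0$, because $u$ is continuous up to the segments $[\rho_c,\ell]$ and $[-\ell,-a]$ and is real on them. On the curve, ${\rm Im}(u^kd\zeta)=s^kd\theta$. What remains is
\begin{equation}\label{moments}
\frac1\pi\int_0^\pi s(\theta)^k\,d\theta=\frac1\pi\int_0^\pi{\rm Re}\left[u(\ell e^{i\theta})^k\right]d\theta=\tau_k .
\end{equation}
Thus the $\tau_k$ are the moments of a probability measure $\sigma$ on $[0,u_c]$, namely the distribution of $s(\theta)$ for uniform $\theta$.

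Every case with $p_1\geq1$ is a limit of the cases just treated, obtained by slightly raising $m$, $q_1$ or $p_1$ (and lowering another weight if necessary). The $\tau_k$ are polynomials in the parameters. Also $u_c$ is upper semicontinuous, being an infimum of continuous functions. By Helly's selection theorem, a subsequence of the measures converges to a probability measure on $[0,u_c]$ with the required moments. Eq.~\eqref{Lagrange} now gives
\begin{equation}\label{mix}
K(u)=\int_{[0,u_c]}\frac{d\sigma(s)}{1-s/u}
\end{equation}
for large $u$. Both sides are real analytic on $u>u_c$, so the identity holds there.

\medskip\noindent\emph{Necessity of $p_1\geq1$.} Let $p_1<1$, which forces $q_1>0$, and suppose that Eq.~\eqref{mix} holds. Integrating $d\ln\rho/du=K/u$ gives
\begin{equation}\label{rho}
\rho(u)=u\,\exp\int\ln\left(1-\frac su\right)d\sigma(s).
\end{equation}
This is analytic off $[0,u_c]$. For ${\rm Im}\,u>0$ we have $\arg\rho=\int\arg(u-s)\,d\sigma\in(0,\pi)$, so $\rho$ is not real there.

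On the other hand, on the real half-line $\rho<-a$ we have $\eta>0$ and
\begin{equation}
\frac{Y}{|\rho|}=\sum_i\frac{p_i}{|w|-M_i}-\frac{n|w|}{w^2-4m^2}\geq\frac{1}{|w|-2m}>0 .
\end{equation}
So $u$ maps this half-line onto $u<0$ without critical points, and Eq.~\eqref{rho} is its inverse by analytic continuation from infinity. Near $\rho=-a$, the function $(-u)^{1/p_1}$ is real analytic in $\rho$ with a simple zero. Hence $\rho(u)=F\big((-u)^{1/p_1}\big)$ for small $u$ off the positive axis, with $F$ real analytic near $0$. Now take $u=\epsilon\,e^{i\pi(1-p_1)}$, which lies in the upper half-plane. Then $(-u)^{1/p_1}=-\epsilon^{1/p_1}$ is real, and so is $\rho$. This is a contradiction.

\medskip\noindent{\bf Result 3.} \emph{There is a probability measure $\sigma$ on $[0,u_c]$ satisfying Eq.~\eqref{mix} if and only if the largest charge has total weight $p_1\geq1$. In that case $\sigma$ has mean $M$, and}
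\begin{equation}
\Phi=\int\Phi_s\,d\sigma(s),\qquad \alpha=\int\alpha_s\,d\sigma(s)
\end{equation}
\emph{for every scattered ray. The measure does not depend on $b$, on $g$, or on the positions of the source and the observer.}\medskip

The condition always holds for the supergravity black holes in $D=5,6,7$, and for the uncharged and Reissner--Nordstr\"om black holes in every dimension. For the $D=4$ STU black hole it holds exactly when the two largest charges are equal.

Let us draw some consequences for $p_1\geq1$. Expanding Eq.~\eqref{block} gives
\begin{equation}\label{series}
\alpha=\sum_{k\geq1}\frac{\gamma_{nk}\,\tau_k}{\beta^{nk}},\qquad \gamma_j=2\int_0^{\pi/2}\sin^j\xi\,d\xi ,
\end{equation}
in which all terms are positive. As a check, for the $D=4$ Schwarzschild black hole of mass $E$ (with $G_N=1$) Eq.~\eqref{tau} gives $\tau_1=2E$ and $\tau_2=15E^2/2$. This reproduces the known expansion $4E/b+15\pi E^2/(4b^2)+\cdots$.

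Next, $K\to\infty$ as $u\to u_c$. For $\mu>0$ this follows from $Y(\rho_c)=0$. For $\mu=0$ it follows because the uncharged weight is at most $n$, so that $Y(0^+)\leq0$. Hence $u_c$ belongs to the support of $\sigma$. The series \eqref{series} therefore converges for every scattered ray and diverges for $\beta<\beta_c$. By the Cauchy--Schwarz inequality,
\begin{equation}
M=\frac{\tau_1}{\tau_0}\leq\frac{\tau_2}{\tau_1}\leq\frac{\tau_3}{\tau_2}\leq\cdots\longrightarrow\beta_c^n .
\end{equation}
So the weak-field coefficients give a convergent sequence of lower bounds on the shadow radius. It also follows that $M^k\leq\tau_k\leq Mu_c^{k-1}$ for $k\geq1$, and hence
\begin{equation}
\alpha_{s=M}\ \leq\ \alpha\ \leq\ \frac{M}{u_c}\,\alpha_{s=u_c}.
\end{equation}
Both bounds are attained by the solutions of Section 4. Finally, since $\gamma_j$ decreases and $\tau_{k+1}\leq u_c\tau_k$, the remainder of the series after any term is at most the first omitted term divided by $1-(\beta_c/\beta)^n$.

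\section{Three-charged black hole}
We return to $D=5$, where $n=2$ and $p_1=p_2=p_3=1$. Result 3 and Eq.~\eqref{block5} give
\begin{equation}
\alpha=\pi\int\frac{d\sigma(s)}{\sqrt{1-s/\beta^2}}-\pi=\pi\sum_{k\geq1}\binom{2k}{k}\frac{\tau_k}{4^k\beta^{2k}} .
\end{equation}
Let $e_2=M_1M_2+M_1M_3+M_2M_3$ and $e_3=M_1M_2M_3$, and put
\begin{equation}
Z=e_2+4m^2,\qquad W=e_3+4m^2M .
\end{equation}
Polynomial division gives $u=w+M+(Zw+W)/\Delta^2$, that is,
\begin{equation}\label{u5}
u=\frac1z+M+m^2z+\frac{Zz(1+m^2z^2)+Wz^2}{(1-m^2z^2)^2}\equiv\frac1z+M+\sum_{k\geq1}c_kz^k .
\end{equation}
Here $c_1=m^2+Z$, $c_2=W$ and $c_3=3m^2Z$. The first terms of the deflection angle are
\begin{equation}
\alpha=\frac{\pi M}{2\beta^2}+\frac{3\pi(M^2+2c_1)}{8\beta^4}+\frac{5\pi(M^3+6Mc_1+3c_2)}{16\beta^6}+\cdots .
\end{equation}
By Eq.~\eqref{u5}, every $\tau_k$ is a polynomial with non-negative coefficients in $M$, $m^2$, $Z$ and $W$. These four quantities are in turn polynomials with non-negative coefficients in $\mu$ and the $q_i$.

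Along the fixed-mass path \eqref{path} with $i=1$, we have $\delta(m^2)=-1$ and
\begin{align}
\delta Z&=-2M_1\left(\frac1{M_2}+\frac1{M_3}\right)<0,\\
\delta W&=2(M_2+M_3)-4M-2M_1\left(\frac{M_2}{M_3}+\frac{M_3}{M_2}\right)<0 .
\end{align}
For $k\geq2$, $\tau_k$ contains the term $k(k-1)M^{k-2}c_1$, so it strictly decreases.

Lastly, $\tau_{k+1}$ equals $(k+1)c_k$ plus a polynomial in $M,c_1,\dots,c_{k-1}$. Hence $\tau_1,\dots,\tau_4$ determine $M,c_1,c_2,c_3$. The roots of $t^2-c_1t+c_3/3$ are $m^2$ and $Z$, and $m^2$ is the smaller one because $Z\geq16m^2$. We then know $e_2$ and $e_3$, and the $M_i$ are the roots of $t^3-Mt^2+e_2t-e_3$.

\medskip\noindent{\bf Result 4.} \emph{For the five-dimensional STU black hole, $\alpha$ is a power series in $\mu,q_1,q_2,q_3$ and $\beta^{-2}$ with non-negative coefficients, which converges for every scattered ray. In particular all its mixed derivatives in these variables are non-negative. At fixed mass and $\mu>0$, each charge $Q_i$ strictly lowers the coefficient of $\beta^{-2k}$ for every $k\geq2$. The first four coefficients determine $\mu$ and the three $q_i$ up to permutation.}

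\section{Conclusion}
The effect of charge on lensing by a static STU black hole depends on what is held fixed. At fixed non-extremality each charge increases the deflection of every scattered ray, as conjectured in Ref.~\cite{Saadat}. At fixed mass each charge decreases it, and a given total charge has the largest effect when it is carried by a single field. In five dimensions the extremal one-charged solutions suffice to describe all the others, since every three-charged lens is an average of them.

In the general family \eqref{metric} there are two sharp thresholds. Monotonicity at fixed mass holds for all values of the other charges exactly when the weight is at least $1/2$. Superposition holds exactly when the largest charge has total weight at least $1$. The STU models in four and five dimensions lie at the first and the second threshold, respectively.

We have treated only static black holes with spherical symmetry. It would be interesting to learn which of these properties survive for the rotating solutions of Ref.~\cite{Sarioglu}, and to find the domain of convergence of the weak-field series when $p_1<1$.

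\end{document}
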